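\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={15cm,23cm}]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\Ord}{\mathrm{O}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hyp}[3]{{}_{#1}F_{#2}^{(#3)}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the two-term asymptotics for\\ extreme eigenvalues of Jacobi ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Winn's two-term asymptotic formula for the smallest
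eigenvalue of the $N\times N$ Jacobi $\beta$-Ensemble, for all $\beta>0$,
$\alpha_1\in\N_0$ and $\alpha_2>-1$. The exact distribution depends on $N$ only
through a quadratic $L=N(N+s)$, and on the scale $1/L$ it is an analytic function
of $1/L$. There is therefore no term of order $1/N$ on that scale, and the
correction in Winn's formula is accounted for by the probability that the
eigenvalue falls between $x/L$ and $x/N^2$. The same argument yields a convergent
expansion to all orders.
\end{abstract}

\section{Introduction}

Fix $\beta>0$ and $\alpha_1,\alpha_2>-1$. The Jacobi $\beta$-Ensemble of size $N$
is the law of $N$ random eigenvalues in $[0,1]$ with joint density
\begin{equation}\label{eq:jpdf}
  \frac{1}{S_N(\alpha_1+1,\alpha_2+1,\beta/2)}\,|\Delta(\mathbf{x})|^\beta
  \prod_{i=1}^N x_i^{\alpha_1}(1-x_i)^{\alpha_2},
  \qquad \Delta(\mathbf{x}):=\prod_{i<j}(x_j-x_i).
\end{equation}
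The normalising integral was evaluated by Selberg \cite{Sel}:
\begin{equation}\label{eq:selberg}
  S_n(u,v,\theta)=\prod_{i=0}^{n-1}
  \frac{\Gamma(1+(i+1)\theta)\,\Gamma(u+i\theta)\,\Gamma(v+i\theta)}
       {\Gamma(1+\theta)\,\Gamma(u+v+(n+i-1)\theta)}.
\end{equation}
Write $\phi_1\leq\cdots\leq\phi_N$ for the eigenvalues in increasing order.

For integer $\alpha_1$, Borodin and Forrester \cite{BF} expressed the limiting law
of $N^2\phi_1$ through a multi-variable hypergeometric function, whose definition
is recalled in Section~\ref{sec:hyp}. Moreno-Pozas, Morales-Jimenez and McKay
\cite{MMM} found the correction of order $1/N$ for $\beta=2$ and certain small
values of $\alpha_1$. The general formula is the main theorem of Winn
\cite[Theorem~1.1]{Winn}, and our purpose is to prove it more simply. Below,
$\one^m$ is the vector of $m$ ones.

\begin{theorem}[Winn]\label{thm:main}
Let $\beta>0$, $\alpha_1\in\N_0$ and $\alpha_2>-1$. As $N\to\infty$,
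\begin{multline}\label{eq:main}
  \Prob(N^2\phi_1\leq x)
  =1-\rme^{-\beta x/2}\,\hyp01{\beta/2}\Big(;\frac{2\alpha_1}{\beta};x\one^{\alpha_1}\Big)\\
  +\frac{x^{1+\alpha_1}}{N}\Big(\alpha_1+\alpha_2+1-\frac\beta2\Big)
  \Big(\frac\beta2\Big)^{2\alpha_1}
  \frac{\Gamma(1+\beta/2)}{\Gamma(1+\alpha_1)\Gamma(1+\alpha_1+\beta/2)}\\
  \times\rme^{-\beta x/2}\,\hyp01{\beta/2}\Big(;\frac{2\alpha_1}{\beta}+2;x\one^{\alpha_1}\Big)
  +\Ord\Big(\frac1{N^2}\Big),
\end{multline}
uniformly for $x$ in bounded subsets of $[0,\infty)$. The implied constant may
depend on $\alpha_1$, $\alpha_2$ and $\beta$.
\end{theorem}

The reflection $x_i\mapsto1-x_i$ in \eqref{eq:jpdf} transfers the result to the
other end of the spectrum, as in \cite[Corollary~1.2]{Winn}.

\begin{corollary}
Let $\beta>0$, $\alpha_2\in\N_0$ and $\alpha_1>-1$. Then
$\Prob(N^2(1-\phi_N)\leq x)$ is given by the right-hand side of \eqref{eq:main}
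with $\alpha_1$ and $\alpha_2$ interchanged.
\end{corollary}

The idea of the proof is to use, in place of $N^2$, the large parameter
\begin{equation}\label{eq:L}
  L:=N(N+s),\qquad s:=\frac2\beta(\alpha_1+\alpha_2+1)-1>-1.
\end{equation}
In the exact hypergeometric series for $\Prob(\phi_1>\xi)$, the factors containing
$N$ come in pairs
\begin{equation}\label{eq:pair}
  (c-N)(c+N+s)=c(c+s)-L,
\end{equation}
with $c$ independent of $N$. A crude bound on the series then shows that
$\Prob(\phi_1>x/L)$ is analytic in $1/L$, so it differs from its limit by
$\Ord(N^{-2})$. To pass from $x/L$ to $x/N^2$ we need the density of $\phi_1$ only
to leading order. The analyticity also gives the following.

\begin{theorem}\label{thm:all}
Under the hypotheses of Theorem~\ref{thm:main}, there are entire functions
$h_0,h_1,\ldots$, independent of $N$, such that for every $R>0$ and all
sufficiently large $N$,
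\begin{equation}\label{eq:all}
  \Prob(L\phi_1>x)=\sum_{m=0}^\infty\frac{h_m(x)}{L^m},\qquad 0\leq x\leq R,
\end{equation}
the series converging uniformly. Likewise, with $M:=N+s/2$, the probability
$\Prob(M^2\phi_1>x)$ is given by a convergent power series in $M^{-2}$.
\end{theorem}

The proof in \cite{Winn} begins from the same exact formul\ae\ as ours. It
continues with a Pfaff transformation, after which the pairing \eqref{eq:pair} is
no longer visible. The transformed series is cut at partitions of size $N^{1/3}$.
The main part is expanded with a uniform version of Stirling's formula, and the
tails are estimated separately. The coefficient of $1/N$ is then written using a
second-order differential operator, reduced by the partial differential equations
for ${}_0F_1$, and evaluated with a differentiation identity. None of the steps
from the Pfaff transformation onwards is needed here. We quote only the integrals
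of Selberg and Kaneko, which are also the starting point of \cite{Winn}, and the
two basic properties \eqref{eq:jack} of Jack polynomials.

It is well known that a shift of $N$ removes the first correction at a hard edge.
Bornemann \cite{Bor} observed this for the Laguerre ensemble with $\beta=2$.
Forrester and Trinh \cite{FT} extended it to all $\beta>0$ and integer exponent,
by expanding a multiple contour integral and integrating by parts. Forrester and
Li \cite[Appendix~A]{FL} used a multiple integral representation to study the
Jacobi case. The shifted size $M$ appears in \cite[\S4.3.3]{For}. Closest to
Theorem~\ref{thm:all} is the recent work of Forrester, Rahman and Shen \cite{FRS}.
For even $\beta$, they show that the hard-edge correlation functions and gap
probability generating functions of the Jacobi ensemble have expansions in even
powers of $1/M$. Since $L=M^2-s^2/4$, this is the same symmetry as the one in
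\eqref{eq:pair}. In one variable, \eqref{eq:pair} is the classical fact that the
degree of a Jacobi polynomial enters its differential equation only through the
eigenvalue \cite[\S4.2]{Sze}. We therefore claim neither the shift nor the
symmetry as new. Our contribution is to use the symmetry term by term, for every
$\beta>0$, in place of the computation of the $1/N$ coefficient.

Section~\ref{sec:hyp} states the results that we quote. The exact formul\ae\ are
derived in Section~\ref{sec:finite}, and the bound on the series is proved in
Section~\ref{sec:asym}. Both theorems follow in Section~\ref{sec:main}, and
Section~\ref{sec:explicit} gives two examples. From now on we abbreviate
\[
  \theta:=\beta/2,\qquad a:=\alpha_1\in\N_0,\qquad b:=\alpha_2>-1,
\]
so that $\theta s=a+b+1-\theta$.

\section{Multi-variable hypergeometric functions}\label{sec:hyp}

\subsection{Jack polynomials}
Sums over $\lambda$ run over partitions with at most $a$ parts, and $|\lambda|$
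denotes the sum of the parts. Let $C_\lambda^{(\theta)}(t_1,\ldots,t_a)$ be the
Jack polynomial with parameter $\theta$. It is homogeneous of degree $|\lambda|$,
and is normalised by
$\sum_{|\lambda|=k}C^{(\theta)}_\lambda(\mathbf{t})=(t_1+\cdots+t_a)^k$.
Apart from homogeneity, we use only that
\begin{equation}\label{eq:jack}
  C_\lambda^{(\theta)}(\one^a)\geq0,\qquad
  \sum_{|\lambda|=k}C_\lambda^{(\theta)}(\one^a)=a^k.
\end{equation}
The inequality holds because $C^{(\theta)}_\lambda(\one^a)$ is a positive multiple
of $\prod_{(i,j)\in\lambda}(a-i+1+\theta(j-1))$
\cite[Proposition~2.3 and Theorem~5.4]{Sta}. Here $(i,j)\in\lambda$ means that
$1\leq j\leq\lambda_i$, and we call $(i,j)$ a box of $\lambda$.

\subsection{Hypergeometric series and Kaneko's integral}
We write the generalised Pochhammer symbol as a product over boxes,
\begin{equation}\label{eq:poch}
  [z]_\lambda:=\prod_{(i,j)\in\lambda}(z+c_{ij}),\qquad
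  c_{ij}:=j-1-\frac{i-1}{\theta}.
\end{equation}
The two series that we need are
\begin{equation}\label{eq:series}
  \hyp01\theta(;\gamma;\mathbf{t})
  :=\sum_\lambda\frac{C^{(\theta)}_\lambda(\mathbf{t})}{[\gamma]_\lambda\,|\lambda|!},
  \qquad
  \hyp21\theta(A,B;\gamma;\mathbf{t})
  :=\sum_\lambda\frac{[A]_\lambda[B]_\lambda\,C^{(\theta)}_\lambda(\mathbf{t})}
  {[\gamma]_\lambda\,|\lambda|!}.
\end{equation}
Kaneko's integral \cite{Kan} states that, for $n\geq1$ and $u,v>-1$,
\begin{multline}\label{eq:kaneko}
  \int_{[0,1]^n}|\Delta(\mathbf{y})|^{2\theta}
  \prod_{i=1}^n y_i^{u}(1-y_i)^{v}(y_i-t)^a\,\rmd^n\mathbf{y}\\
  =S_n(u+a+1,v+1,\theta)\;
  \hyp21\theta\Big(-n,\,n-1+\frac{u+v+a+1}{\theta};\,\frac{u+a}{\theta};\,t\one^a\Big).
\end{multline}
The series on the right terminates, since $[-n]_\lambda=0$ when $\lambda_1>n$. If
$a=0$, only the empty partition occurs, both series in \eqref{eq:series} equal
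$1$, and \eqref{eq:kaneko} is Selberg's integral. This case is included in all
that follows.

\section{Calculations at finite matrix size}\label{sec:finite}

\subsection{Distribution and density of the smallest eigenvalue}
One family of integrals gives both the distribution and the density. For
$n\geq1$, $p\in\{0,2\}$ and $0\leq\xi<1$, put
\[
  I_{n,p}(\xi):=\int_{[\xi,1]^n}|\Delta(\mathbf{x})|^{2\theta}
  \prod_{i=1}^n x_i^a(1-x_i)^b(x_i-\xi)^{p\theta}\,\rmd^n\mathbf{x}.
\]
Let $N\geq2$, and let $f_N$ be the density of $\phi_1$. From \eqref{eq:jpdf},
\begin{equation}\label{eq:law}
  \Prob(\phi_1>\xi)=\frac{I_{N,0}(\xi)}{I_{N,0}(0)},\qquad
  f_N(\xi)=Z_N\,\xi^a(1-\xi)^b\,\frac{I_{N-1,2}(\xi)}{I_{N-1,2}(0)},
\end{equation}
where $Z_N:=N I_{N-1,2}(0)/I_{N,0}(0)$. For the second formula, choose which of
the $N$ variables is the smallest, set it equal to $\xi$, and integrate the others
over $[\xi,1]$.

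Define, for the moment formally, a function which does not involve $n$:
\begin{equation}\label{eq:H}
  H_p(\epsilon,x):=(1-\epsilon x)^{\theta/\epsilon}
  \sum_\lambda\frac{C_\lambda^{(\theta)}(\one^a)}{|\lambda|!}
  \Big(\frac{x}{1-\epsilon x}\Big)^{|\lambda|}
  \prod_{(i,j)\in\lambda}
  \frac{1-\epsilon\,c_{ij}(c_{ij}+s+p)}{a/\theta+p+c_{ij}}.
\end{equation}
At $\epsilon=0$ the first factor is read as $\rme^{-\theta x}$, so that
\begin{equation}\label{eq:H0}
  H_p(0,x)=\rme^{-\theta x}\,\hyp01\theta\Big(;\frac a\theta+p;x\one^a\Big).
\end{equation}

\begin{proposition}\label{prop:exact}
Let $\Lambda:=n(n+s+p)$. For $0\leq\xi<1$,
\begin{equation}\label{eq:exact}
  \frac{I_{n,p}(\xi)}{I_{n,p}(0)}=H_p\Big(\frac1\Lambda,\,\Lambda\xi\Big),
\end{equation}
where the series on the right has finitely many non-zero terms.
\end{proposition}

\begin{proof}
Substitute $x_i=\xi+(1-\xi)y_i$. This extracts a power of $1-\xi$ with exponent
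$n(a+b+1+p\theta)+\theta n(n-1)=\theta\Lambda$. What remains is the integral
\eqref{eq:kaneko} with $u=p\theta$, $v=b$ and $t=-\xi/(1-\xi)$. Hence
\begin{equation}\label{eq:2F1}
  \frac{I_{n,p}(\xi)}{I_{n,p}(0)}=(1-\xi)^{\theta\Lambda}\,
  \hyp21\theta\Big(-n,\,n+s+p;\,\frac a\theta+p;\,\frac{-\xi}{1-\xi}\one^a\Big).
\end{equation}
Multiplying the two upper Pochhammer symbols box by box gives
\[
  [-n]_\lambda[n+s+p]_\lambda
  =\prod_{(i,j)\in\lambda}\big(c_{ij}(c_{ij}+s+p)-\Lambda\big)
  =(-\Lambda)^{|\lambda|}\prod_{(i,j)\in\lambda}
  \Big(1-\frac{c_{ij}(c_{ij}+s+p)}{\Lambda}\Big).
\]
By the homogeneity of $C^{(\theta)}_\lambda$, this turns \eqref{eq:2F1} into
\eqref{eq:exact}.
\end{proof}

For $p=0$, formula \eqref{eq:2F1} and its derivation are those of Borodin and
Forrester \cite[eq.~(3.16)]{BF}. For $p=2$ it is equivalent to a density formula
of Dumitriu \cite{Dum}, which is obtained in this way in \cite[\S3.2]{Winn}.

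\subsection{The normalising constant}
The cancellation in the next proof also appears in \cite[Lemma~3.5]{Winn}.

\begin{lemma}\label{lem:Z}
$Z_N$ is a polynomial in $N$ of degree $2a+2$, with leading coefficient
\begin{equation}\label{eq:kappa}
  \kappa:=\frac{\theta^{2a+1}\,\Gamma(1+\theta)}{\Gamma(1+a)\,\Gamma(1+a+\theta)}.
\end{equation}
\end{lemma}

\begin{proof}
We have $Z_N=N S_{N-1}(a+1+2\theta,b+1,\theta)/S_N(a+1,b+1,\theta)$. The products
\eqref{eq:selberg} telescope, leaving
\[
  Z_N=\frac{N\,\Gamma(1+\theta)}{\Gamma(1+a)\,\Gamma(1+a+\theta)}\cdot
  \frac{\Gamma(a+1+N\theta)}{\Gamma(1+N\theta)}\cdot
  \frac{\Gamma(a+b+2+(N-1)\theta)}{\Gamma(b+1+(N-1)\theta)}.
\]
As $a\in\N_0$, the last two ratios are monic polynomials in $N\theta$, of degrees
$a$ and $a+1$.
\end{proof}

\section{Asymptotic formula}\label{sec:asym}

\begin{proposition}\label{prop:analytic}
For every $R>0$ there is a $\delta>0$ such that $H_0$ and $H_2$ are holomorphic
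and bounded on the bidisc $|\epsilon|<\delta$, $|x|<R$. In particular, for $x,y$
in any bounded set and all sufficiently small $\epsilon$, we have uniformly
\begin{equation}\label{eq:lip}
  H_p(\epsilon,y)=H_p(0,x)+\Ord\big(|\epsilon|+|y-x|\big).
\end{equation}
\end{proposition}

\begin{proof}
Take $\delta\leq1/(2R)$. On the bidisc we then have $|x/(1-\epsilon x)|\leq2R$,
and the factor
$(1-\epsilon x)^{\theta/\epsilon}=\exp\big(-\theta\sum_{m\geq1}\epsilon^{m-1}x^m/m\big)$
is holomorphic and bounded.

Put $\gamma=a/\theta+p$, and let $c=c_{ij}$ for a box of a partition of size
$k\geq1$. Since $i\leq a$ and $j\leq k$,
\[
  \gamma+c\geq\frac1\theta,\qquad
  \frac{|c|}{\gamma+c}=\Big|1-\frac{\gamma}{\gamma+c}\Big|\leq1+\theta\gamma,\qquad
  |c+s+p|\leq k+\gamma+|s|.
\]
So there is a constant $K$, depending only on $a,b,\theta$, such that each box in
\eqref{eq:H} contributes a factor of modulus
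\[
  \frac{|1-\epsilon\,c(c+s+p)|}{\gamma+c}\leq K(1+k\delta).
\]
By \eqref{eq:jack} and $k!\geq(k/\rme)^k$, the terms of the sum in \eqref{eq:H}
with $|\lambda|=k$ have total modulus at most
\[
  \frac{a^k}{k!}\,(2R)^kK^k(1+k\delta)^k
  \leq\Big(2\rme aRK\Big(\frac1k+\delta\Big)\Big)^k.
\]
This is summable over $k$ once $\delta$ is so small that $2\rme aRK\delta<1$. The
series then converges uniformly on the bidisc, to a bounded holomorphic function.
By Cauchy's estimates, the first derivatives of $H_p$ are bounded on the bidisc
with half the radii. Since $R$ is arbitrary, \eqref{eq:lip} follows.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:main}}
All estimates below are uniform for $x$ in a bounded subset of $[0,\infty)$. For
large $N$, write
\begin{equation}\label{eq:split}
  \Prob(N^2\phi_1\leq x)=\Prob\Big(\phi_1\leq\frac xL\Big)
  +\int_{x/L}^{x/N^2}f_N(\xi)\,\rmd\xi.
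\end{equation}
The integral is oriented, as $s$ may have either sign.

By \eqref{eq:law}, \eqref{eq:exact} and \eqref{eq:lip}, the first term is
\begin{equation}\label{eq:first}
  \Prob\Big(\phi_1\leq\frac xL\Big)=1-H_0\Big(\frac1L,x\Big)=1-H_0(0,x)+\Ord(N^{-2}).
\end{equation}

For the second term, put $L':=(N-1)(N+s+1)$. Throughout the range of integration,
both $N^2\xi$ and $L'\xi$ equal $x+\Ord(N^{-1})$. The same three formul\ae, with
Lemma~\ref{lem:Z}, therefore give
\begin{equation}\label{eq:dens}
  f_N(\xi)=Z_N\,\xi^a(1-\xi)^b\,H_2\Big(\frac1{L'},L'\xi\Big)
  =N^2\big(\kappa x^aH_2(0,x)+\Ord(N^{-1})\big).
\end{equation}
The range has signed length $x/N^2-x/L=sxN^{-3}+\Ord(N^{-4})$. Thus
\eqref{eq:split} becomes
\begin{equation}\label{eq:final}
  \Prob(N^2\phi_1\leq x)=1-H_0(0,x)+\frac{s\kappa}{N}\,x^{a+1}H_2(0,x)+\Ord(N^{-2}).
\end{equation}
By \eqref{eq:H0}, \eqref{eq:kappa} and $\theta s=a+b+1-\theta$, this is
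\eqref{eq:main}. \qed

\medskip
The differentiation identity used in \cite{Winn} comes out as a by-product. The
estimate \eqref{eq:dens} at $\xi=x/N^2$ says that the density of $N^2\phi_1$ tends
locally uniformly to $\kappa x^aH_2(0,x)$. This function is therefore the
derivative of $F_\infty(x):=1-H_0(0,x)$, and the correction in \eqref{eq:final}
equals $sxF_\infty'(x)/N$.

\subsection{Proof of Theorem~\ref{thm:all}}
Let $h_m(x)$ be the coefficient of $\epsilon^m$ in the Taylor series of
$H_0(\epsilon,x)$ at $\epsilon=0$. By Proposition~\ref{prop:analytic}, each $h_m$
is entire, and for each $R$ the Taylor series converges uniformly in $|x|\leq R$
when $|\epsilon|$ is small enough. Since $\Prob(L\phi_1>x)=H_0(1/L,x)$, this
proves \eqref{eq:all}. Next, put $\eta=M^{-2}$. From $L=M^2-s^2/4$ we get
\[
  \Prob(M^2\phi_1>x)=H_0\Big(\frac{\eta}{1-s^2\eta/4},\;(1-s^2\eta/4)\,x\Big).
\]
The right-hand side is holomorphic and bounded for $|x|<R+1$ and $\eta$ near $0$,
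so the same argument applies. \qed

\section{Explicit formul\ae}\label{sec:explicit}

The functions $h_m$ can be read off from \eqref{eq:H}. We record $h_1$ for the two
smallest values of $\alpha_1$. If $\alpha_1=0$, then
$H_0(\epsilon,x)=(1-\epsilon x)^{\theta/\epsilon}$, so that
$h_1(x)=-\tfrac12\theta x^2\rme^{-\theta x}$. In particular, the error term in
\eqref{eq:first} cannot be improved in general.

If $\alpha_1=1$, the partitions have a single row, of length $k$ say, and
\[
  \sum_{c=0}^{k-1}c(c+s)=\frac{k(k-1)(k-2)}{3}+(s+1)\frac{k(k-1)}{2}.
\]
Let $w(x):={}_0F_1(;1/\theta;x)$ be the classical one-variable function.
Collecting the terms of \eqref{eq:H} of order $0$ and $1$ in $\epsilon$, we find
$h_0(x)=\rme^{-\theta x}w(x)$ and
\[
  h_1(x)=x^2\rme^{-\theta x}\Big(-\frac\theta2\,w(x)+w'(x)
  -\frac{s+1}{2}\,w''(x)-\frac x3\,w'''(x)\Big).
\]

\end{document}
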